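\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Log}{{\rm Log}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\trop}{{\rm trop}\,}
\newcommand{\mass}{{\rm m}}
\newcommand{\subs}{\subseteq}

\begin{document}
\title{Exponential sums with algebraic exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider systems of $d$ exponential equations whose exponents range over an algebraic variety $X\subs\C^n$ of dimension $d$. Zilber's conjecture on exponential-algebraic closedness predicts when such a system is solvable. It is known for $d=1$, for $d=n$, and for linear $X$ with constant coefficients.

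We prove it, with Zariski density of the solutions, for arbitrary $X$ and all $d$, provided the system is {\em ample}. This is a condition on the multiplicative side alone. It holds when the equations define a curve not contained in a coset of a subtorus, when they define a variety in general position with respect to the coordinate simplex, and when they have full-dimensional Newton polytopes and are non-degenerate in Bernstein's sense. No transcendence conjecture is used. The conjecture in full generality remains open.
\end{abstract}

\section{Introduction}

By a system of exponential sums with algebraic exponents we mean equations
$$\sum_{m}a_{jm}(z)\exp(m\cdot z)=0,\qquad j=1,\dots,d,$$
in which $z$ ranges over an irreducible algebraic variety $X\subs\C^n$ of dimension $d$, the sums are over finitely many $m\in\Z^n$, and the $a_{jm}$ are regular functions on $X$. Linear $X$ and constant coefficients give the classical exponential sums. If $X$ is parametrised by polynomials we get sums of terms $a(x)\exp Q(x)$.

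Replacing $\exp z$ by a variable $y\in T=(\C^\times)^n$ turns the system into an algebraic set $V\subs X\times T$. The solutions become the {\em exponential points} of $V$, those of the form $(z,\exp z)$. Zilber \cite{Z2} conjectured that $V$ has an exponential point whenever it is free and normal (or rotund). These conditions say that the system is not overdetermined, even after an integer change of variables, and it suffices to treat $\dim V=n$. By \cite{BK} the conjecture implies that the complex exponential field is quasiminimal.

Classical exponential sums were studied by Kazarnovskii \cite{Ka} and Khovanskii \cite{Kh}. For real linear $X$, Zilber \cite{Z1}, \cite{Z3} derived solvability from a form of Schanuel's conjecture, on the way to the first-order theory of raising to powers. Gallinaro \cite{Ga} proved it for all linear $X$ unconditionally, which led to the quasiminimality of complex powers \cite{GK}. The conjecture is also known for $d=n$ (Brownawell and Masser \cite{BM}, see also \cite{DFT}, \cite{AKM}) and for $d=1$ (Mantova and Masser \cite{MM}). For non-linear $X$ and $1<d<n$ we know of no general result in the literature. The analogue for the modular function was recently proved by Aslanyan \cite{As}, who records the exponential conjecture as open.

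Our main result asks nothing of $X$ beyond what the conjecture asks. Call $X$ {\em free} if it lies in no translate of a hyperplane defined over $\Q$.

\bpk\label{main} {\bf Theorem.} {\em Let $X\subs\C^n$ be a free irreducible variety of dimension $d\ge1$, and let $V\subs X\times T$ be an irreducible variety of dimension $n$ dominating $X$. If the general fibre $W\subs T$ of $V\to X$ is ample, then the exponential points are Zariski dense in $V$.}
\epk

Ampleness is defined in \ref{ample} in terms of the tropical fan of $W$. We show in Section~\ref{appl} that it holds in each of the following cases.
\begin{itemize}
\item $W$ is a curve not contained in a coset of a proper subtorus. Thus the conjecture holds for all products of a hypersurface and a curve.
\item The closure of $W$ in $\PP^n$ misses the coordinate subspaces of dimension $d-1$. Every projective variety of codimension $d$ has this property after a general projective transformation, which does not depend on $X$.
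\item $W$ is defined by $d$ Laurent polynomials which have $n$-dimensional Newton polytopes and satisfy Bernstein's non-degeneracy condition.
\end{itemize}
For example, let $Q_1,\dots,Q_n$ be any polynomials in $x_1,\dots,x_d$ of transcendence degree $d$, with no non-trivial constant $\Q$-linear combination, and let $Q_0=0$. Then the system $\sum_{i=0}^n i^{\,j}\exp Q_i(x)=0$, $0\le j<d$, has a Zariski dense set of solutions.

The proof has two parts. A large solution $z$ must have $\re z$ close to the tropical fan of $W$. Theorem~\ref{PL} shows that this real condition can be met on the cone at infinity of any $X$; it rests on a compactly supported modification of the support function of a polytope. Theorem~\ref{lift} turns such real points into exact solutions. It applies to all $W$, and so also extends Zilber's result on real exponents to non-linear $X$ (Corollary~\ref{real}). The main difficulty in the second part is that the cone at infinity usually lies in a rational subspace. Then some exponentials vary slowly, and they may stay close to values at which the limiting system has no solution.

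The use of Kronecker's theorem for real exponents goes back to \cite{Kh} and \cite{Z1}. The reduction of complex exponents to real ones along a cone of the fan is Gallinaro's idea, and Proposition~\ref{linear} is essentially a case of his theorem.

We do not prove the whole conjecture, nor quasiminimality. What is left is described in \ref{left}.

\section{Preliminaries}

\bpk {\bf Notations.} We put $k=n-d$ and $\Log y=(\log|y_1|,\dots,\log|y_n|)$. For a cone or subspace $\tau\subs\R^n$ we write $\C\tau$ for its complex span and $\pi_\tau$ for the projection $\C^n\to\C^n/\C\tau$. If the span is rational, $T_\tau=\exp(\C\tau)$ is a subtorus. Cones are closed, convex and polyhedral. Tangent spaces to $T$ are identified with $\C^n$ by means of $d\log y$.

The {\em cone at infinity} of $X$ is the fibre over $t=0$ of the closure of $\{(tz,t): z\in X,\ t\ne0\}$. It has pure dimension $d$ and is stable under scalar multiplication.

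A {\em family} over $X$ is a Zariski closed $V\subs X\times T$ all of whose components have dimension $n$ and dominate $X$. Its fibre over $x$ is $W_x$.
\epk

\bpk\label{chow} {\bf Cycles.} A {\em cycle} is an effective algebraic cycle in $\PP^n\supset T$ of a fixed dimension $k$ and degree $D$. Subvarieties of $T$ are identified with their closures. Cycles form a compact space, the Chow variety \cite[Ch.~4]{GKZ}. Convergence in it implies convergence of the currents of integration and of the supports.

A cycle $C$ is determined by its {\em coordinates} $F_\alpha$, the coefficients of its Chow form, given up to a common scalar. There are $\chi_\alpha\in\Z^n$ such that the translate $e^{-z}C$ has coordinates $e^{\chi_\alpha\cdot z}F_\alpha$. Consequently, if the coordinates of two sequences of cycles agree up to factors $1+o(1)$, then their translates by any common sequence in $T$ have the same limits.
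\epk

\bpk\label{fans} {\bf Fans.} The {\em fan} $\trop C$ is the set of limits of $t_\nu^{-1}\Log y_\nu$, where $y_\nu\in C\cap T$ and $t_\nu\to+\infty$. We use the following facts, see \cite[Ch.~3]{MS} and \cite[Ch.~6]{GKZ}.

(a) $\trop C$ is a union of $k$-dimensional cones of the normal fan of the convex hull of $\{\chi_\alpha:F_\alpha\ne0\}$. We call these the {\em cones of $C$}.

(b) Let $\tau$ be a cone of $C$. As $u\in\tau$ moves infinitely far from the relative boundary of $\tau$, the cycle $e^{-u}C$ tends to a cycle whose part in $T$ is a non-empty sum of cosets of $T_\tau$.

(c) Weighted by the numbers of these cosets, the cones of $C$ form a balanced fan. If $C$ is invariant under a subtorus $T_S$, its cones are invariant under $S$ and form a balanced fan in $\R^n/S$.

(d) Let $\ell$ be a linear map from the ambient space of a balanced fan to a space of the same dimension as the fan. If $\ell$ is injective on some maximal cone, then the maximal cones on which it is injective cover the target. Indeed, by balancing, the sum of weight times $|\det\ell|$ over the cones covering a general point does not depend on the point.

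For a family $V$ there is a dense Zariski open $X^\circ\subs X$ over which the fibres have pure dimension $k$, have coordinates $G_\alpha(x)$ given by regular functions on $X$, and have one and the same fan $\Sigma(V)$. Coordinates which vanish identically are always discarded.
\epk

\bpk\label{hurwitz} {\bf Lemma.} {\em Let $A_\nu$ be analytic subsets of a complex manifold, of dimension at least $a$ at each point. Suppose $A$ is both the set of limits and the set of accumulation points of sequences $w_\nu\in A_\nu$. Let $g_\nu\to g$ be holomorphic maps to $\C^a$ converging locally uniformly. Then every isolated zero of $g$ on $A$ is a limit of zeros of $g_\nu$ on $A_\nu$.}

\pf Take a small coordinate ball $U$ around the zero and $\delta>0$ with $|g|>\delta$ on $A\cap\partial U$. For large $\nu$ the set $A_\nu\cap U\cap\{|g_\nu|<\delta\}$ is non-empty, and $g_\nu$ maps it properly to the ball of radius $\delta$. The fibres are compact analytic subsets of $U$, so they are finite. The image is therefore an analytic set of dimension $a$, that is, the whole ball.\qed
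\epk

\bpk\label{currents} {\bf Currents.} Let $Y$ be an analytic set of pure dimension $d$ and $\phi_1,\dots,\phi_d$ continuous plurisubharmonic functions on the ambient manifold. Then $dd^c\phi_1\wedge\dots\wedge dd^c\phi_d\wedge[Y]$ is a positive measure. It is local and symmetric in the $\phi_j$, continuous under locally uniform convergence, and gives no mass to nowhere dense analytic subsets of $Y$ (\cite{BT}, \cite[Ch.~III]{Dm}).

For a polytope $\Delta\subs\R^n$ put $\phi_\Delta(z)=\max_{m\in\Delta}m\cdot\re z$, and let $\Delta^u$ be the face on which $m\cdot u$ is maximal. Given $\Delta_1,\dots,\Delta_d$, let $\tau$ be a $k$-dimensional cone of the normal fan of $\Delta_1+\dots+\Delta_d$ and $u$ a point of its relative interior. The faces $\Delta_j^u$ are parallel to the $d$-dimensional space $\tau^\perp$. We call $\tau$ {\em mixed} if their mixed volume is positive. It is known (\cite{Ka}, \cite{La}) that
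\begin{equation}\label{mixed}
dd^c\phi_{\Delta_1}\wedge\dots\wedge dd^c\phi_{\Delta_d}=\sum_{\tau\ {\rm mixed}}c_\tau I_\tau,\qquad c_\tau>0.
\end{equation}
Here $I_\tau$ is the pull-back under $\pi_\tau$ of Lebesgue measure on the imaginary subspace of $\C^n/\C\tau$, restricted to $\tau+i\R^n$.

We recall why. Over the interior of a cone $\sigma$ of the normal fan the functions $\phi_{\Delta_j}$ come from $\C^n/\C\sigma$, up to pluriharmonic terms. So the product vanishes there if $\dim\sigma>k$, and is given by the mixed volume if $\dim\sigma=k$. If $\dim\sigma<k$, homogeneity shows that the mass within distance $\varepsilon$ of $\sigma+i\R^n$ is locally $O(\varepsilon^{k-\dim\sigma})$, so these cones carry no mass.
\epk

\bpk\label{ample} {\bf Definition.} A subvariety $W\subs T$ of pure codimension $d$ is {\em ample} if there are $n$-dimensional polytopes $\Delta_1,\dots,\Delta_d$ all of whose mixed cones lie in $\trop W$. A family is ample if its fibres over $X^\circ$ are.
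\epk

\section{Real points of the cone at infinity}

\bpk\label{end} {\bf Definition.} A family $V$ {\em has a real end} if there are an irreducible component $Y$ of the cone at infinity of $X$ and a $k$-dimensional cone $\tau\subs\Sigma(V)$ such that
\begin{itemize}
\item[(i)] $\pi_\tau$ is dominant on $Y$;
\item[(ii)] $\{z\in Y:\re z\in\tau\}$ is Zariski dense in $Y$.
\end{itemize}

Suppose $\Sigma(V)$ is written as a finite union of $k$-dimensional cones. Those with the same span as $\tau$ cover $\tau$, so one of them satisfies (i) and (ii). Thus the span of $\tau$ is rational, and if $V$ has a real end then so does one of its irreducible components.
\epk

\bpk\label{peak} {\bf Lemma.} {\em Let $\Delta$ be an $n$-dimensional polytope. There is a continuous plurisubharmonic function $\psi$ on $\C^n$ which equals $\phi_\Delta$ outside a compact set, and is smooth and strictly plurisubharmonic near $0$.}

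\pf Translating $\Delta$ changes $\phi_\Delta$ by a pluriharmonic function. So we may assume $\phi_\Delta\ge2a\sum_j|\re z_j|$ for some $a>0$. Put
$$v(z)=2\sum_{j=1}^n\log\left|\frac{\sinh az_j}{az_j}\right|+\frac12\log(1+|z|^2)+1.$$
This function is plurisubharmonic, and it is smooth and strictly so near $0$. Since $|\sinh w|/|w|=O\big(e^{|\re w|}/(1+|w|)\big)$, we have
$$v\le\phi_\Delta-\log(1+|z|)+O(1).$$
On the other hand $v(0)=1>\phi_\Delta(0)$. Take $\psi=\max(\phi_\Delta,v)$.\qed
\epk

\bpk\label{PL} {\bf Theorem.} {\em Every ample family has a real end.}

\pf Let $Y$ be any component of the cone at infinity. Let $\Delta_j$ be as in \ref{ample}, write $\phi_j=\phi_{\Delta_j}$, and let $\psi_j$ be given by Lemma~\ref{peak}. Put
$$\mu=dd^c\phi_1\wedge\dots\wedge dd^c\phi_d\wedge[Y],\qquad \mu'=dd^c\psi_1\wedge\dots\wedge dd^c\psi_d\wedge[Y].$$
As $0\in Y$, the measure $\mu'$ is not zero near $0$. Exchanging the factors one at a time, we see that $\mu'-\mu$ is $dd^c$ of a current with compact support. So the two measures have the same mass on a large ball, and $\mu\ne0$.

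Next we locate the support of $\mu$. Let $\Theta$ be the current (\ref{mixed}). For $u\in\R^n$ let $\mu_u$ be defined as $\mu$, with all $\phi_j$ translated by $u$. Then $\mu_u\to\mu$ as $u\to0$. If $\theta$ is a smooth probability density on $\R^n$ with small support around $0$, then
$$\int\theta(u)\,\mu_u\,du=(\Theta*\theta)\wedge[Y].$$
This is clear for smooth convex functions of $\re z$ in place of the $\phi_j$, and follows for the $\phi_j$ by uniform approximation. By (\ref{mixed}), the smooth form $\Theta*\theta$ is a sum over the mixed cones. The term for $\tau$ is the pull-back of a volume form under $\pi_\tau$, multiplied by a function supported near $\tau+i\R^n$. It vanishes on $Y$ unless $\pi_\tau$ is dominant on $Y$.

Shrinking the support of $\theta$, we find that $\mu$ is supported on the union of the sets $\{z\in Y:\re z\in\tau\}$ over the mixed cones satisfying \ref{end}(i). Since $\mu$ gives no mass to proper subvarieties of $Y$, one of these sets is Zariski dense.\qed
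\epk

\section{Cycles and a linear subspace}\label{lin}

\bpk Fix a subspace $L\subs\C^n$ of dimension $d$, defined by linear forms $\ell_1,\dots,\ell_k$, and put
$$\omega=\ell_1(d\log y)\wedge\dots\wedge\ell_k(d\log y).$$
A cycle is {\em transverse} if $\omega$ is not identically zero on some component meeting $T$. Equivalently, some tangent space of that component is complementary to $L$. A $k$-dimensional cone $\tau$ is {\em transverse} if $\C\tau\oplus L=\C^n$.
\epk

\bpk\label{hodge} {\bf Lemma.} {\em A transverse cycle has a transverse cone.}

\pf We may take the cycle $C$ irreducible. Let $U$ be a smooth dense open subset of $C\cap T$, compactified by a divisor with simple normal crossings. Then $\omega$ is a non-zero logarithmic $k$-form, so its class in $H^k(U,\C)$ is not zero \cite[3.2.13--14]{De}. This class comes from $H^k(T)$, which is pure of weight $2k$. By strictness of the weight filtration the class does not have weight less than $2k$. Hence $\omega$ has a non-zero $k$-fold residue at a point where $k$ boundary components meet.

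Let $v_1,\dots,v_k\in\Z^n$ be the orders of pole of $y$ along these components. The residue is $\pm\det(\ell_i(v_j))$. So the $v_j$ generate a transverse $k$-dimensional cone, and this cone lies in $\trop C$.\qed
\epk

\bpk\label{good} {\bf Good points.} Fix a continuous $\kappa\ge0$ on $\R^n$ with compact support and $\kappa(0)>0$. The function
$$\mass(C)=\int_{C\cap T}\kappa(\Log y)\,i^{k^2}\omega\wedge\overline\omega$$
is continuous in $C$ and invariant under the compact torus. If $\mass(C)>0$ then $C$ is transverse.

There are only finitely many $k$-dimensional subtori of degree at most $D$. Let $2\epsilon>0$ be the least value of $\mass$ on the transverse ones. We call $u\in\R^n$ a {\em good point} of $C$ if $\mass(e^{-u}C)\ge\epsilon$.

Let $\tau$ be a transverse cone of $C$. By \ref{fans}(b) there is $u_0\in\R^n$ such that
\begin{equation}\label{deep}
\mass(e^{-u-u_0}C)>\epsilon\quad\mbox{for all $u\in\tau$ far enough from its relative boundary.}
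\end{equation}
Together with Lemma~\ref{hodge} this gives the property we use repeatedly: {\em every transverse cycle has a real translate on which $\mass>\epsilon$}, however small its own value of $\mass$ may be.
\epk

\bpk\label{harnack} {\bf Lemma.} {\em Let $C_0$ and $C_1$ be joined by a path of cycles whose coordinates $F_\alpha$ do not vanish along the path, and let $\lambda=\sum_\alpha\int|d\log F_\alpha|$. Then every good point of $C_0$ is within distance $O(1+\lambda)$ of a good point of $C_1$. The constant depends only on $L$, $D$ and $\kappa$.}

\pf By subdividing the path it suffices to find $\delta>0$ such that $\lambda\le\delta$ implies the assertion with distance $1/\delta$. Translation does not change $\lambda$, so we may take the good point to be $0$. If there is no such $\delta$, we get two sequences of cycles with a common limit $C$, where $\mass(C)\ge\epsilon$, and the good points of the second sequence all escape to infinity. But $C$ is transverse, so $\mass(e^{-u}C)>\epsilon$ for some $u$. This $u$ is good for all cycles close to $C$, a contradiction.\qed
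\epk

For the rest of this section {\bf we assume that $S\subs\R^n$ is a rational subspace such that $L\cap\C S=0$ and $L+\C S=\C\Lambda$ for a real subspace $\Lambda$.}

\bpk\label{step} {\bf Lemma.} {\em There is $c>0$ with the following property. For every transverse $T_S$-invariant cycle $C$ and every unit vector $q\in\R^n$ there are $\xi\in L$ and $u\in\R^n$ such that}
$$\mass(e^{-u}C)>\epsilon\quad\mbox{\em and}\quad (u-\re\xi)\cdot q>c|\xi|.$$

\pf The cones of $C$ are $S$-invariant. Such a cone $\tau$ is transverse exactly when $\tau/S$ maps injectively to $\R^n/\Lambda$, a space of dimension $k-\dim S$. By Lemma~\ref{hodge} and \ref{fans}(d) we have $q\in\tau+\Lambda$ for some transverse $\tau$. Since $\Lambda\subs L+\C S$, we can write
$$q=w-\xi+is,\qquad w\in\tau,\ \ \xi\in L,\ \ s\in S.$$
Thus $q=w-\re\xi$, and $-\xi$ is the $L$-component of $q$ in $\C\tau\oplus L$. There are finitely many possibilities for $\C\tau$, so $|\xi|\le M$ with $M$ independent of $C$ and $q$.

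Move $w$ into the relative interior of $\tau$, keeping $(w-\re\xi)\cdot q>1/2$. By (\ref{deep}), for large $t$ the vectors $t\xi$ and $tw+u_0$ are as required, with $c=1/(4M)$.\qed
\epk

\bpk\label{track} {\bf Proposition.} {\em Let $C_\nu$ be cycles and $\rho_\nu\ge1$. Let $x_\nu$ be holomorphic maps from $\{\xi\in L:|\xi|\le2\rho_\nu/c\}$ to $\C^n$ whose derivatives tend uniformly to the inclusion of $L$. Assume that}
\begin{itemize}
\item[(i)] {\em $C_\nu$ has a good point within distance $\rho_\nu$ of $\re x_\nu(0)$;}
\item[(ii)] {\em all limits of $e^{-u_\nu}C_\nu$ with $u_\nu=\re x_\nu(0)+O(\rho_\nu)$ are $T_S$-invariant.}
\end{itemize}
{\em Then there are $\xi_\nu=O(\rho_\nu)$ such that $C_\nu$ has a good point within bounded distance of $\re x_\nu(\xi_\nu)$.}

\pf Let $(\xi_\nu,u_\nu)$ minimise
$$|\re x_\nu(\xi)-u|+c|\xi|$$
over $\xi$ in the ball and $u$ in the closed set of good points of $C_\nu$. By (i) the minimum is at most $\rho_\nu$, so $|\xi_\nu|\le\rho_\nu/c$. Put $a_\nu=\re x_\nu(\xi_\nu)-u_\nu$, and suppose $|a_\nu|\to\infty$ along a subsequence. Then also $\rho_\nu\to\infty$. We may assume that $a_\nu/|a_\nu|\to q$ and $e^{-u_\nu}C_\nu\to C$. The cycle $C$ is transverse, and it is $T_S$-invariant by (ii).

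Take $\xi$ and $u$ from Lemma~\ref{step}. For large $\nu$ the point $u_\nu+u$ is good for $C_\nu$, and $\xi_\nu+\xi$ is in the ball. Passing to this pair changes the function we minimised by at most
$$-(u-\re\xi)\cdot q+c|\xi|+o(1),$$
which is negative for large $\nu$. This is a contradiction.\qed
\epk

\bpk\label{linear} {\bf Proposition.} {\em Suppose $L$ lies in no proper rational subspace, and let $C$ be a transverse $T_S$-invariant cycle. Then $\{\xi\in L:e^\xi\in C\}$ has an isolated point.}

\pf Passing to $T/T_S$ we may assume that $S=0$, so that the forms $\ell_j$ can be taken real. Let $C_1$ be a transverse component of $C$. Let $U\subs C_1\cap T$ be the dense Zariski open set of points at which the support of $C$ is smooth and $\omega\ne0$. Put $h_j=\ell_j(\Log y)$. We claim that $h=(h_1,\dots,h_k)$ has a zero in $U$.

For $v\in\R^k$ consider on $T$ the measure
$$\mu_v=dd^c|h_1-v_1|\wedge\dots\wedge dd^c|h_k-v_k|\wedge[C_1].$$
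It is supported on $\{h=v\}$. On $U$ the $h_j$ are the real parts of local coordinates, so $\mu_v\ne0$ for $v\in h(U)$.

Let $\beta=\sum_j i\,d\log y_j\wedge\overline{d\log y_j}$ and $B_r=\{|\Log y|\le r\}$. The projections of $C_1$ to $k$-dimensional coordinate tori have finite degree, so $\beta^k\wedge[C_1]$ has mass $O(r^k)$ on $B_r$. Take cut-off functions $\kappa_r$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $\pm dd^c\kappa_r\le O(r^{-2})\beta$. On $B_{2r}$ we have $|h_j-v_j|=O(r)$. Integration by parts then shows that replacing a factor $\beta$ by $dd^c|h_j-v_j|$ divides the bound for the mass by $r$. So the product of $[C_1]$, $\beta$ and $k-1$ such factors has mass $O(r)$ on $B_r$.

Replacing one $v_j$ by $0$ changes $|h_j-v_j|$ by a bounded function. Hence it changes $\int\kappa_r\,d\mu_v$ by $O(r^{-2})O(r)$. It follows that $\mu_0$ has the same total mass as $\mu_v$, and $\mu_0\ne0$. As $\mu_0$ gives no mass to $C_1\setminus U$, the claim follows.

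So some $y_0\in U$ has the form $e^{\lambda}\vartheta$, with $\lambda\in L\cap\R^n$ and $\vartheta$ in the compact torus. The map $(y,\xi)\mapsto ye^{-\xi}$ from $U\times L$ to $T$ is a local biholomorphism, and takes the value $\vartheta$ at $(y_0,\lambda)$. By Kronecker's theorem $\exp(i(L\cap\R^n))$ is dense in the compact torus, so the image meets $\exp L$. Thus $e^\xi\in U$ for some $\xi\in L$. The intersection there is transversal, so $\xi$ is isolated.\qed
\epk

\section{From the cone to the variety}

\bpk\label{lift} {\bf Theorem.} {\em Let $X$ be free and let $V$ be an irreducible family over $X$ with a real end. Then the exponential points are Zariski dense in $V$.}

\smallskip
Theorem~\ref{main} follows from this and Theorem~\ref{PL}. The proof occupies the rest of the section. We fix $Y$ and $\tau$ as in \ref{end}.
\epk

\bpk {\bf It suffices to find one exponential point.} Let $g$ be a non-zero regular function on $V$. Add variables $z_{n+1}\in\C$ and $y_{n+1}\in\C^\times$ and the equation $y_{n+1}=g(z,y)$. This defines an irreducible family $\hat V$ over the free variety $X\times\C$. Its exponential points project to exponential points of $V$ with $g\ne0$.

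The fan $\Sigma(\hat V)$ projects onto $\Sigma(V)$. So $\tau$ is covered by the images of finitely many $k$-dimensional cones $\hat\tau\subs\Sigma(\hat V)$ which map injectively into the span of $\tau$. One of these images satisfies \ref{end}(ii). Since ${\rm Im}\,z_{n+1}$ is unconstrained, $Y\times\C$ and the corresponding $\hat\tau$ show that $\hat V$ has a real end.
\epk

\bpk\label{point} {\bf A generic real point.} After a change of coordinates in ${\rm GL}_n(\Z)$ we write
$$z=(z',z''),\qquad y=(y',y''),\qquad T=T'\times T'',$$
where $\{z'=0\}$ is the smallest rational subspace containing $Y$. The tuple $z'$ may be empty. Let $K_0$ be a countable algebraically closed field over which $V$ is defined.

Remove from $\{z\in Y:\re z\in\tau\}$ the points where $Y$ is singular or $\pi_\tau$ is ramified on $Y$. What remains is semialgebraic. Its image under $\pi_\tau$ is Zariski dense and lies in the imaginary subspace, so it has real dimension $d$. Hence the set contains a connected real analytic manifold $N_0$ which $\pi_\tau$ maps diffeomorphically onto an open subset of the imaginary subspace. Proper subvarieties of $Y$ are nowhere dense in $N_0$. By Baire's theorem we can choose $p\in N_0$ such that
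\begin{itemize}
\item $p$ is a generic point of $Y$ over $K_0$;
\item if $m\in\Z^n$ and $m\cdot\re p=0$, then $m\cdot\re z=0$ on $N_0$.
\end{itemize}

Let $L$ be the tangent space to $Y$ at $p$, and let $S$ be the smallest rational subspace of $\R^n$ containing $\re p$. The cone $\tau$ is transverse to $L$ and its span contains $S$, so $L\cap\C S=0$. The tangent vectors to $N_0$ at $p$ span $L$ over $\C$ and have real parts in $S$. So $L+\C S$ is defined over $\R$, and Section~\ref{lin} applies.

Since $Y$ is a cone, $p\in L$. By genericity $\{z'=0\}$ is the smallest rational subspace containing $p$. Hence it is the smallest one containing $L$, and it contains $S$. Thus Section~\ref{lin} applies also in the torus $T''$, where the hypothesis of Proposition~\ref{linear} on $L$ holds.
\epk

\bpk\label{chart} {\bf A chart on $X$.} Choose $d$ of the coordinates $z_i$ which form a coordinate system on $L$, and let $\pi:\C^n\to L$ be the projection preserving them. Let ${\cal X}$ be the normalisation of the closure of $\{(tz,t):z\in X,\ t\neq 0\}$. Take a component $\tilde Y$ of $\{t=0\}$ lying over $Y$, and a point $\tilde p\in\tilde Y$ over $p$.

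As $\tilde p$ is generic over $K_0$, both ${\cal X}$ and $\tilde Y$ are smooth at $\tilde p$, the map $\tilde Y\to Y$ is unramified there, and no other prime divisor defined over $K_0$ passes through $\tilde p$. So there are local coordinates $(\zeta,s)$ at $\tilde p$ with $\zeta=\pi(tz)-p$ and $t=s^N$. Write $tz=\Phi(\zeta,s)$. For large real $R$ put
$$x(\xi)=R\,\Phi(\xi/R,\,R^{-1/N})\in X,\qquad\xi\in L,\ \ |\xi|/R\mbox{ small}.$$

From now on $R\to\infty$ along a sequence. We pass to subsequences without comment and omit $R$ from the notation. We write $R^{O(1)}$ for a quantity whose modulus has logarithm $O(\log R)$. Uniformly for $\xi=o(R)$ we have
\begin{equation}\label{est1}
x(\xi)=Rp+o(R),\qquad dx={\rm id}_L+o(1),\qquad dx'=O(R^{-1/N}).
\end{equation}
The last estimate holds because $z'=0$ on $Y$. Every non-zero $a\in K_0(X)$ is a power of $s$ times a unit near $\tilde p$. So, in the same range,
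\begin{equation}\label{est2}
a(x(\xi))=(c_a+o(1))R^{e_a},\qquad c_a\ne0,\ \ e_a\in\Q.
\end{equation}
In particular $x(\xi)$ is a smooth point of $X^\circ$.
\epk

\bpk\label{inv} {\bf Lemma.} {\em Let $C$ be cycles, in $T$ or in $T''$, whose non-zero coordinates are $e^{o(R)}$ in modulus, and let $u=R\,\re p+o(R)$. Then every limit of $e^{-u}C$ is $T_S$-invariant. The limit does not change if we add to $u$ a vector of $S$ of size $o(R)$.}

\pf Among the non-zero coordinates consider those for which $\chi_\alpha\cdot\re p$ is maximal. In $e^{-u}C$ all the others are exponentially small compared with these. The differences of the corresponding $\chi_\alpha$ are integer vectors orthogonal to $\re p$, hence to $S$. So $T_S$ multiplies these coordinates by a common factor.\qed
\epk

\bpk\label{first} {\bf Lemma.} {\em There are $\xi_1=o(R)$ and $u_1=\re x(\xi_1)+O(1)$ such that $e^{-u_1}W_{x(\xi_1)}$ has a transverse limit.}

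\pf Fix a small $s_0>0$ and let $W^*$ be the fibre over $s_0^{-N}\Phi(0,s_0)\in X^\circ$. Some cone of $W^*$ contains $\re p$ and has the same span as $\tau$. Let $w$ be in its relative interior. By (\ref{deep}), $W^*$ has a good point at $R\,\re p+\sqrt R\,w+O(1)$.

Along the path $s^{-N}\Phi(0,s)$, $R^{-1/N}\le s\le s_0$, we have $|d\log G_\alpha|=O(ds/s)$. By Lemma~\ref{harnack} the fibre $W_{x(0)}$ has a good point at $R\,\re p+O(\sqrt R)$, which is within $o(R)$ of $\re x(0)$.

Now apply Proposition~\ref{track} to $W_{x(0)}$ and the map $x$. Its condition (ii) holds by (\ref{est2}) and Lemma~\ref{inv}. We obtain $\xi_1$ and a good point $u_1$ of $W_{x(0)}$. By (\ref{est2}) and \ref{chow}, the translates of $W_{x(0)}$ and of $W_{x(\xi_1)}$ have the same limits.\qed
\epk

\bpk\label{slices} {\bf Slices.} The subspace $L$ need not satisfy the hypothesis of Proposition~\ref{linear} in $T$. We therefore impose the equations $y'=\exp z'$ first, and work in $T''$.

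Since $\tau$ is transverse to $L\subs\{z'=0\}$, it projects onto a cone of full dimension in the $z'$-space. So $V$ dominates $X\times T'$. There are non-zero polynomials $H,F_\alpha\in K_0[X][y']$ such that, whenever $H(z,y')\ne0$, the fibre of $V$ over $(z,y')$ is a subvariety $C(z,y')\subs T''$ of pure codimension $d$ with coordinates $F_\alpha(z,y')$. By continuity, the vector $(F_\alpha(z,y'))$ gives the coordinates of a cycle wherever it is not zero.

Let ${\cal E}$ be the finite set consisting of $H$ and the $F_\alpha$. For $E=\sum_m a_m(z)y'^m\in{\cal E}$, written with all $a_m\ne0$, put
$$E[\xi]=E(x(\xi),\exp x'(\xi)),\qquad\|E\|=\max_m|\exp(m\cdot x'(\xi_1))|.$$
As $p'=0$, we have $\|E\|=e^{o(R)}$. The next lemma is the only place where freeness of $X$ is used.
\epk

\bpk\label{slow} {\bf Lemma.} {\em Let $\eta=1/(2N)$. There are $r$ with $R^{\eta/2}\le r\le R^\eta$ and a fixed $\zeta_0\in L$ with $\re\zeta_0\in S$ such that, for $\xi_2=\xi_1+r\zeta_0$ and all $E\in{\cal E}$,}
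\begin{itemize}
\item[(i)] $E[\xi_2]=R^{O(1)}\|E\|$;
\item[(ii)] {\em $E[\xi]=(1+o(1))E[\xi_2]$ uniformly for $\xi=\xi_2+o(r)$.}
\end{itemize}

\pf Let $M_E(\rho)$ be the maximum of $|E[\xi]|$ on the ball $|\xi-\xi_1|\le\rho$. By (\ref{est1}), $x'$ varies by $o(1)$ on the ball of radius $2R^\eta$. With (\ref{est2}) this gives $M_E(2R^\eta)\le R^{O(1)}\|E\|$.

Since $X$ is free, Ax's theorem \cite{Ax} shows that the functions $\exp z_j$ on $X$ are algebraically independent over $\C(X)$. In particular the functions $a_m\exp(m\cdot z')$ are linearly independent over $\C$, so one of their generalised Wronskians is not zero. We differentiate with respect to the $d$ coordinates chosen in \ref{chart}; these derivations preserve $K_0(X)$ and are constant vector fields in $\xi$. Thus there is a set of multi-indices $\gamma$ such that
$$\partial^\gamma E=\sum_m a_{\gamma m}\exp(m\cdot z')$$
with an invertible square matrix $(a_{\gamma m})$ over $K_0(X)$. By (\ref{est2}) the entries of the inverse matrix are at most $R^{O(1)}$ at $x(\xi_1)$. Hence $\|E\|\le R^{O(1)}\max_\gamma|\partial^\gamma E[\xi_1]|$. By Cauchy's inequalities $M_E(1)\ge R^{O(1)}\|E\|$.

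So $\sum_E\log M_E(\rho)$ increases by $O(\log R)$ as $\rho$ goes from $R^{\eta/2}$ to $R^\eta$. The number of dyadic steps in this range is of order $\log R$. Therefore we can find $r$ in the range with $M_E(2r)=O(M_E(r))$ for all $E$. By Montel's theorem the functions $E[\xi_1+r\zeta]/M_E(r)$ converge on $|\zeta|<2$ to holomorphic functions, none of which is identically zero.

The $\zeta\in L$ with $\re\zeta\in S$ form a real subspace spanning $L$ over $\C$. So it contains a point $\zeta_0$ with $|\zeta_0|<1$ at which none of the limit functions vanishes. Both (i) and (ii) follow.\qed
\epk

Write $C[\xi]=C(x(\xi),\exp x'(\xi))$. By Lemma~\ref{slow} this is defined for $\xi=\xi_2+o(r)$.

\bpk\label{second} {\bf Lemma.} {\em The cycle $C[\xi_2]$ has a good point within distance $o(r)$ of $\re x''(\xi_2)$.}

\pf Put $x_2=x(\xi_2)$ and $u_2=u_1+r\,\re\zeta_0$. By (\ref{est1}), and since $S\subs\{z'=0\}$,
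$$u_2=\re x_2+o(r),\qquad u_2'=\re x_2'+O(1).$$
By (\ref{est2}) and Lemmas \ref{inv} and \ref{first}, the cycles $e^{-u_2}W_{x_2}$ have a transverse limit $W_\infty$. Take an open set $U$ of smooth points of its support at which the tangent space is complementary to $L$. The projection $U\to T'$ is a submersion, and its fibres are transverse to $L$ in $T''$.

For $E\in{\cal E}$ let $E^\natural(\vartheta)$ be the polynomial $E(x_2,e^{u_2'}\vartheta)$ divided by its largest coefficient. These polynomials converge to non-zero polynomials. Choose $\vartheta_1$ in the image of $U$ at which none of the limits vanishes. Then $e^{-u_2''}C(x_2,e^{u_2'}\vartheta_1)$ is the fibre of $e^{-u_2}W_{x_2}$ over $\vartheta_1$. By Lemma~\ref{hurwitz}, applied to $y'-\vartheta_1$ together with local coordinates on the fibre, its limit contains the fibre of $U$ over $\vartheta_1$. So the limit is transverse. By \ref{good}, the cycle $C(x_2,e^{u_2'}\vartheta_1)$ has a good point at $u_2''+O(1)$.

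It remains to move from $\vartheta_1$ to the value we need, $\vartheta_0=\exp(x_2'-u_2')$. This value is bounded. The polynomials
$$f_\alpha(t)=F_\alpha^\natural\big((1-t)\vartheta_0+t\vartheta_1\big)$$
have bounded degrees and bounded coefficients. Also $f_\alpha(0)=R^{O(1)}$ by Lemma~\ref{slow}(i), and $f_\alpha(1)$ is bounded away from zero. So their zeros $t_j$ are boundedly many and are at distance at least $R^{O(1)}$ from $0$ and from $1$.

Join $0$ to $1$ by two sides of a triangle with base $[0,1]$ and base angles in $[\pi/6,\pi/3]$. We can choose the angles so that the side at $0$ makes an angle bounded away from zero with every vector $t_j$, and the side at $1$ does so with every vector $t_j-1$. On the first side $|t-t_j|$ is then at least a constant times $|t|+|t_j|$, and similarly on the second. So $\int|dt|/|t-t_j|=O(\log R)$ along the path, and hence $\sum_\alpha\int|d\log f_\alpha|=O(\log R)$.

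By Lemma~\ref{harnack}, $C[\xi_2]$ has a good point at $u_2''+O(\log R)$. As $\log R=o(r)$, the lemma follows.\qed
\epk

\bpk {\bf End of the proof of Theorem~\ref{lift}.} Apply Proposition~\ref{track} in $T''$ to the cycle $C[\xi_2]$ and the map $\xi\mapsto x''(\xi_2+\xi)$. Its condition (i) holds with $\rho=o(r)$ by Lemma~\ref{second}. Condition (ii) holds by Lemmas \ref{inv} and \ref{slow}(i). We obtain $\xi_3=\xi_2+o(r)$ such that
$$e^{-x''(\xi_3)}C[\xi_2]\ \longrightarrow\ C_\infty,$$
a transverse $T_S$-invariant cycle. By Lemma~\ref{slow}(ii) and \ref{chow}, the cycles $e^{-x''(\xi_3)}C[\xi_3+\xi]$ tend to $C_\infty$ as well, uniformly for bounded $\xi$.

By Proposition~\ref{linear} there is an isolated solution $\xi_*\in L$ of $e^\xi\in C_\infty$. Let $B\subs L$ be a ball around it, and consider
$$A_R=\{(\xi,y)\in B\times T'':\ e^{x''(\xi_3)}y\in C[\xi_3+\xi]\}.$$
This is the inverse image of $V$ under a holomorphic map to the smooth locus of $X\times T$, in which $V$ has codimension $d$. So $A_R$ has dimension at least $\dim T''$ at each point. These sets converge to $B\times(C_\infty\cap T'')$. The maps
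$$g_R(\xi,y)=y\cdot\exp\big(x''(\xi_3)-x''(\xi_3+\xi)\big)-1$$
converge to $ye^{-\xi}-1$, which has the isolated zero $(\xi_*,e^{\xi_*})$ on the limit set.

By Lemma~\ref{hurwitz}, for large $R$ the map $g_R$ has a zero $(\xi,y)$ on $A_R$. For $z=x(\xi_3+\xi)$ this says that $\exp z''\in C(z,\exp z')$. That is, $(z,\exp z)\in V$.\qed
\epk

\section{Exponential sums in the complex numbers}\label{appl}

The mixed cones of $\Delta,\dots,\Delta$ are all the $k$-dimensional cones of the normal fan of $\Delta$. So $W$ is ample if its fan contains the $k$-skeleton of the normal fan of an $n$-dimensional polytope. In particular non-empty finite sets are ample, and so are hypersurfaces with $n$-dimensional Newton polytope.

\bpk {\bf Corollary.} {\em Let $X\subs\C^n$ be a free hypersurface and $V$ an irreducible family over $X$. Suppose the general fibre has a component which is not contained in a coset of a proper subtorus. Then the exponential points are Zariski dense in $V$. In particular this holds for $V=X\times W$, where $W$ is any irreducible curve not contained in such a coset.}

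\pf A character orthogonal to all rays of the fan of an irreducible curve has no zeros or poles on its smooth compactification, and so is constant. Hence the rays of the given component span $\R^n$, and by balancing they span it positively. Take the unit vectors on these rays. Each is a vertex of their convex hull, and the origin is an interior point. The rays thus form the $1$-skeleton of the normal fan of the polar polytope. So the fibre is ample, and Theorem~\ref{main} applies.\qed
\epk

\bpk\label{examples} {\bf Proposition.} {\em A non-empty subvariety $W\subs T$ is ample of codimension $d$ in each of the following cases.}
\begin{itemize}
\item[(i)] {\em $W$ has pure codimension $d$ and its closure in $\PP^n$ misses the coordinate subspaces of dimension $d-1$.}
\item[(ii)] {\em $W$ is defined by Laurent polynomials $P_1,\dots,P_d$ with $n$-dimensional Newton polytopes $\Delta_j$. Whenever $\dim(\Delta_1^u+\dots+\Delta_d^u)<d$, the parts $P_j^u$ of the $P_j$ supported on these faces have no common zero in $T$.}
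\end{itemize}

\pf (i) Let $u\in\trop W$. If the maximum of $0,u_1,\dots,u_n$ were attained at most $d$ times, the closure of $W$ would have a point with at most $d$ non-zero homogeneous coordinates. So $\trop W$ lies in the $k$-skeleton of the normal fan of the standard simplex. At each $(k-1)$-dimensional cone of this skeleton the adjacent cones satisfy a single linear relation, in which they all occur. By balancing, $\trop W$ is the whole skeleton.

(ii) If $u\in\trop W$, the $P_j^u$ have a common zero. So $\trop W$ lies in the $k$-skeleton of the normal fan of $\sum\Delta_j$, and $W$ has pure codimension $d$. Let $u$ be interior to a mixed cone $\tau$. The $P_j^u$ form a square system on $T/T_\tau$ with positive mixed volume, and its proper face systems have no zeros. By Bernstein's theorem \cite{Be} it has an isolated zero.

Suitably normalised, the polynomials $P_j(e^{tu}y)$ tend to $P_j^u(y)$ as $t\to+\infty$. Add $k$ equations to isolate a point on the coset of $T_\tau$ just found. By Lemma~\ref{hurwitz} there are points $e^{tu}y_t\in W$ with $y_t$ convergent in $T$. Hence $u\in\trop W$.\qed
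\epk

\bpk {\bf Corollary.} {\em Let $Q_1,\dots,Q_n\in\C[x_1,\dots,x_d]$ have transcendence degree $d$ and no non-trivial constant $\Q$-linear combination. Let $P_1,\dots,P_d$ be Laurent polynomials in $y_1,\dots,y_n$ with coefficients in $\C[x]$, which for general $x$ define an ample subvariety of $T$ of codimension $d$. Then the solutions of
$$P_j\big(x,\exp Q_1(x),\dots,\exp Q_n(x)\big)=0,\qquad j=1,\dots,d,$$
are Zariski dense in $\C^d$.}

\pf The closure $X$ of $Q(\C^d)$ is free and has dimension $d$. Let $\tilde V$ be the union of those components of $\{P_1=\dots=P_d=0\}\subs\C^d\times T$ which dominate $\C^d$. Let $V$ be the closure of its image under $(x,y)\mapsto(Q(x),y)$. This is an ample family over $X$. By Theorem~\ref{PL}, \ref{end} and Theorem~\ref{lift}, the exponential points are Zariski dense in some component of $V$. All those outside a proper closed subset of the component come from $\tilde V$ and give solutions $x$. Their images are Zariski dense in $X$, so they are Zariski dense in $\C^d$.\qed

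\smallskip
For a system $\sum_{i=0}^n a_{ji}(x)\exp Q_i(x)=0$ with $Q_0=0$, condition \ref{examples}(i) says that no $d\times d$ minor of $(a_{ji})$ vanishes identically. The example in the introduction is the case of a Vandermonde matrix.
\epk

For real exponents ampleness is not needed.

\bpk\label{real} {\bf Corollary.} {\em Let $X$ be free and $V$ an irreducible family over $X$. Let $Y$ be a component of the cone at infinity in which the points of $\R^n$ are Zariski dense. Suppose that some fibre over $X^\circ$ is transverse to the tangent space of $Y$ at some smooth point. Then the exponential points are Zariski dense in $V$.}

\pf By Lemma~\ref{hodge} there is a cone $\tau\subs\Sigma(V)$ transverse to that tangent space, so $\pi_\tau$ is dominant on $Y$. The points of $Y\cap i\R^n$ are Zariski dense in $Y$ and have real part $0\in\tau$. So $V$ has a real end, and Theorem~\ref{lift} applies.\qed

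\smallskip
When $X$ is a real linear subspace and $V=X\times W$, this is the situation of \cite[Section~6]{Z3}, where Ax's theorem derives transversality from normality.
\epk

\bpk\label{left} {\bf Remark.} Two things separate Theorem~\ref{lift} from the full conjecture. First, we do not know whether a family has a real end as soon as some $Y$ and $\tau$ satisfy condition \ref{end}(i). This is a question about an algebraic cone and a balanced fan, in which the exponential function no longer occurs. Secondly, there are free and normal varieties for which no $Y$ and $\tau$ satisfy \ref{end}(i). This can happen when the equations force the exponents to grow at different rates, as with iterated exponentials, and then the cone at infinity has to be replaced by a finer limit.
\epk

\begin{thebibliography}{99}
\bibitem{As} V. Aslanyan, Modular existential closedness, arXiv:2610.35409.
\bibitem{AKM} V. Aslanyan, J. Kirby and V. Mantova, A geometric approach to some systems of exponential equations, Int. Math. Res. Not. (2023).
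\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.
\bibitem{BK} M. Bays and J. Kirby, Pseudo-exponential maps, variants, and quasiminimality, Algebra Number Theory 12 (2018).
\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982).
\bibitem{Be} D. N. Bernstein, The number of roots of a system of equations, Funct. Anal. Appl. 9 (1975).
\bibitem{BM} W. D. Brownawell and D. W. Masser, Zero estimates with moving targets, J. London Math. Soc. 95 (2017).
\bibitem{DFT} P. D'Aquino, A. Fornasiero and G. Terzo, A weak version of the strong exponential closure, Israel J. Math. 242 (2021).
\bibitem{De} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).
\bibitem{Dm} J.-P. Demailly, {\em Complex Analytic and Differential Geometry}, online book, 2012.
\bibitem{Ga} F. Gallinaro, Exponential sums equations and tropical geometry, Selecta Math. 29 (2023).
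\bibitem{GK} F. Gallinaro and J. Kirby, Quasiminimality of complex powers, Forum Math. Sigma 12 (2024).
\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, {\em Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{Ka} B. Ya. Kazarnovskii, Newton polyhedra and zeros of systems of exponential sums, Funct. Anal. Appl. 18 (1984).
\bibitem{Kh} A. G. Khovanskii, {\em Fewnomials}, Amer. Math. Soc., 1991.
\bibitem{La} A. Lagerberg, Super currents and tropical geometry, Math. Z. 270 (2012).
\bibitem{MS} D. Maclagan and B. Sturmfels, {\em Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.
\bibitem{MM} V. Mantova and D. Masser, Polynomial-exponential equations: some new cases of solvability, Proc. London Math. Soc. 129 (2024).
\bibitem{Z1} B. Zilber, Exponential sums equations and the Schanuel conjecture, J. London Math. Soc. 65 (2002).
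\bibitem{Z2} B. Zilber, Pseudo-exponentiation on algebraically closed fields of characteristic zero, Ann. Pure Appl. Logic 132 (2005).
\bibitem{Z3} B. Zilber, The theory of exponential sums, arXiv preprint, 2015.
\end{thebibliography}

\end{document}
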